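# A Banach–Stone theorem for Lipschitz-free spaces over 3-connected metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the complete metric spaces $M$ for which every linear isometry from the Lipschitz-free space $\mathcal F(M)$ onto another Lipschitz-free space is induced by a dilation. They are exactly the spaces that cannot be metrically separated by at most two points. This class contains all Banach spaces and all complete connected Riemannian manifolds of dimension at least two. In particular, $\mathcal F(X)$ determines a real Banach space $X$ isometrically. We also show that every complete metric space becomes Lipschitz-free rigid after adding one point. These results answer three questions of Cúth, Doucha and Titkos.

## 1. Introduction

All metric spaces are **complete** and have at least two points, unless stated otherwise. Scalars are real or complex.

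Let $\mathrm{Lip}_0(M)$ be the space of Lipschitz functions on $M$ modulo constants, normed by the Lipschitz constant $L(f)$. Put $\delta_{xy}(f)=f(x)-f(y)$, so that $\|\delta_{xy}\|=d(x,y)$. The *Lipschitz-free space* $\mathcal F(M)$ is the closed span of these functionals. Its dual is $\mathrm{Lip}_0(M)$.

Call a surjective linear isometry $T:\mathcal F(M)\to\mathcal F(N)$ **standard** if there are a bijection $\sigma:M\to N$ and a scalar $c\ne0$ such that
$$T\delta_{xy}=c\,\delta_{\sigma(x)\sigma(y)}\qquad(x,y\in M).$$
Then $\sigma$ is a *dilation*: it multiplies all distances by $1/|c|$. Conversely, every surjective dilation induces such an isometry. The Banach–Stone problem for free spaces asks when all isometries are standard. Following [CDT], $M$ is *Lipschitz-free rigid* if every linear isometry of the real space $\mathcal F(M)$ onto itself is standard.

### Previous results

- Weaver [We, §3.8], building on Mayer-Wolf [MW], solved the problem for uniformly concave spaces. Aliaga and Guirao [AG], and independently Weaver, showed that this class contains all compact spaces without metrically aligned triples.
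- Aliaga, Pernecká and Smith [APS] extended the theorem to complete spaces without aligned triples, using their solution of the extreme point problem.
- Alexander, Fradelizi, García-Lirola and Zvavitch [AFGZ] described the isometries for finite metric spaces.
- Cúth, Doucha and Titkos [CDT] considered the graph whose edges are the pairs $x,y$ for which $\delta_{xy}/d(x,y)$ is a preserved extreme point of the unit ball. They described the isometries when this graph is connected and its vertices are dense. They proved rigidity when it is also 3-connected, and showed that any space can be made rigid by adding three points.

All these results work by matching extreme points. They give no information for a geodesic space such as $\mathbb R^d$, where the unit ball of $\mathcal F(M)$ has no extreme points. The following questions are posed in [CDT].

1. Is there a Lipschitz-free rigid space in which the vertices of the above graph are not dense?
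2. Is $\mathbb R^d$ Lipschitz-free rigid for $d\ge2$?
3. Does every metric space embed isometrically into a Lipschitz-free rigid space with only one additional point?

### New results

The *metric segment* between $a$ and $b$ is
$$[a,b]=\{z\in M: d(a,z)+d(z,b)=d(a,b)\}.$$
A **chain** from $x$ to $y$ is a finite sequence $x=x_0,x_1,\dots,x_n=y$ with $n\geq1$. Its *links* are the pairs $(x_{i-1},x_i)$, and its **trace** is the closed set $\bigcup_i[x_{i-1},x_i]$.

A set $F$ **separates** $x,y\in M\setminus F$ if it meets the trace of every chain from $x$ to $y$. We call $M$ **3-connected** if no set of at most two points separates any pair. For a connected graph with its path metric, this is the usual notion of separation.

**Theorem A.** *Over either scalar field, the following are equivalent.*

1. *$M$ is 3-connected.*
2. *For every $N$, every surjective linear isometry $\mathcal F(M)\to\mathcal F(N)$ is standard.*

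No compactness, boundedness or separability is assumed. The theorem is a metric analogue of Whitney's theorem that a 3-connected graph is determined by its cycles [Wh].

**Corollary B.** *Let the scalars be real.*

*(a) If $M$ is connected and remains connected after deleting any one or two points, then $M$ is 3-connected. Hence $M$ is Lipschitz-free rigid, and $\mathcal F(M)$ determines $M$ up to dilation.*

*(b) Banach spaces $X,Y$ are linearly isometric if and only if $\mathcal F(X),\mathcal F(Y)$ are. If $\dim X\ge2$, the surjective linear isometries $\mathcal F(X)\to\mathcal F(Y)$ are exactly the maps*
$$\delta_{xy}\mapsto\pm\lambda^{-1}\delta_{\lambda Ux+v,\ \lambda Uy+v},$$
*where $\lambda>0$, $v\in Y$, and $U:X\to Y$ is a surjective linear isometry.*

*(c) If $M$ is 3-connected, every surjective linear isometry $\mathrm{Lip}_0(N)\to\mathrm{Lip}_0(M)$ has the form $g\mapsto c\,g\circ\sigma$ for a surjective dilation $\sigma:M\to N$.*

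Part (a) applies to every complete metric on a connected manifold of dimension at least two that induces its topology. It also applies to closed convex subsets of Banach spaces that do not lie in a line. Thus Questions 1 and 2 have positive answers. By (b), the spaces $\mathcal F(\mathbb R^d)$ are pairwise non-isometric. We make no claim about the corresponding isomorphic problem.

The next theorem answers Question 3. Completeness is necessary here, as Remark 6.1 shows.

**Theorem C.** *Every complete metric space $M$ embeds isometrically into a Lipschitz-free rigid space $M\cup\{\omega\}$.*

### Method

The key idea of [AG, Lemma 3.3 and Proposition 3.5] is to represent a functional by a measure on the Stone–Čech compactification of the set of pairs, and to locate that measure using many norming functions. There it is used to show that certain vectors cannot be decomposed. We use it to *construct* decompositions.

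Suppose that a norming function of $\mu$ can be perturbed by $\pm g$ inside the unit ball. Then $g$ has slope zero almost everywhere for an optimal representing measure, and multiplication by a function of $g$ splits $\mu$ with additive norms. Both the perturbation property and additivity of norms are preserved by isometries. This lets us compare supports in $M$ and $N$ without using extreme points.

## 2. Preliminaries

Write $B(p,r)$ for the open ball. A bounded sequence in $\mathrm{Lip}_0(M)$ that converges pointwise converges weak\*.

The *support* of $\mu\in\mathcal F(M)$ is defined as follows: $p\notin\operatorname{supp}\mu$ if, for some $r>0$, $\mu$ annihilates every Lipschitz function vanishing outside $B(p,r)$. Clearly $\operatorname{supp}(\mu+\nu)\subset\operatorname{supp}\mu\cup\operatorname{supp}\nu$. The support of a finite combination of point evaluations is the set of points with nonzero coefficient.

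We use the following theorem of Aliaga, Pernecká, Petitjean and Procházka [APPP, §2]. For bounded spaces it appears in [AP].

**Support theorem.** *Let $K\subset M$ be nonempty and closed. Then $\operatorname{supp}\mu\subset K$ if and only if $\mu\in\overline{\operatorname{span}}\{\delta_{xy}:x,y\in K\}$.*

To obtain this formulation from [APPP], choose the base point in $K$. The complex case follows by taking real and imaginary parts of $\mu$ on real functions.

In particular, a nonzero vector has at least two points in its support. It has exactly two if and only if it is a nonzero multiple of some $\delta_{xy}$ with $x\neq y$. We call such vectors **elementary**.

We also use two consequences of the triangle inequality.

- **(S1)** Every point of $[a,b]$ is within distance $d(a,b)$ of $a$.
- **(S2)** If $w\in[a,b]$, then $[a,w]\cup[w,b]\subset[a,b]$ and $[a,w]\cap[w,b]=\{w\}$.

For finite $F$, "not separated by $F$" is an equivalence relation on $M\setminus F$. By (S1), **its classes are open**.

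## 3. Flat functions and decompositions

Call $\nu\in\mathcal F(M)$ a **part** of $\mu$ if $\|\nu\|+\|\mu-\nu\|=\|\mu\|$.

Call a Lipschitz function $h$ **flat for $\mu$** if there are $\varepsilon>0$ and a Lipschitz function $f_0$ such that
$$\mu(f_0)=\|\mu\|,\qquad L(f_0+\varepsilon h)\le1,\qquad L(f_0-\varepsilon h)\le1.$$
These inequalities imply $L(f_0)\le1$.

A surjective linear isometry $T$ preserves parts. Moreover, $g$ is flat for $T\mu$ if and only if $T^*g$ is flat for $\mu$.

**Lemma 3.1.** *Let $a,b\in M$.*

*(a) If $p\notin[a,b]$, there is $r>0$ such that every Lipschitz function vanishing outside $B(p,r)$ is flat for $\delta_{ab}$.*

*(b) Every part of $\delta_{ab}$ is supported in $[a,b]$.*

Statement (b) is known; see [AP, APPP].

*Proof.* (a) Choose $\alpha,\beta\ge0$ and $r>0$ such that
$$\alpha+\beta=d(a,b),\qquad \alpha+2r\le d(p,a),\qquad \beta+2r\le d(p,b).$$
Put $A=(\alpha-d(\cdot,a))^+$, $B=(\beta-d(\cdot,b))^+$ and $f_0=A-B$. Then $\delta_{ab}(f_0)=d(a,b)$.

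The inequality $f_0(w)-f_0(w')\le d(w,w')$ is clear if $A(w)=0$ or $B(w')=0$. Otherwise,
$$f_0(w)-f_0(w')\le A(w)+B(w')=d(a,b)-d(w,a)-d(w',b)\le d(w,w').$$
Thus $L(f_0)\le1$.

If $w\in B(p,r)$, then $d(w,a)\ge\alpha+r$ and $d(w,b)\ge\beta+r$. Hence
$$f_0(w)=0,\qquad |f_0(w')|\le(d(w,w')-r)^+\quad(w'\in M).$$
Let $h$ be Lipschitz and vanish outside $B(p,r)$. It is bounded, so for small $\varepsilon>0$,
$$\varepsilon|h(w)-h(w')|\le\min\{d(w,w'),r\}\qquad(w,w'\in M).$$
Adding these estimates shows that $f_0\pm\varepsilon h$ satisfies the 1-Lipschitz inequality on every pair with a point in $B(p,r)$. On all other pairs it agrees with $f_0$.

(b) Let $\nu$ be a part of $\delta_{ab}$, and take $p,h,f_0,\varepsilon$ as above. The equality
$$\nu(f_0)+(\delta_{ab}-\nu)(f_0)=\|\nu\|+\|\delta_{ab}-\nu\|$$
forces $\nu(f_0)=\|\nu\|$. Therefore $\big|\|\nu\|\pm\varepsilon\nu(h)\big|\le\|\nu\|$, which gives $\nu(h)=0$. So $p\notin\operatorname{supp}\nu$. ∎

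**Lemma 3.2.** *Let $g$ be flat for $\mu\in\mathcal F(N)$. Let $\varphi:N\to[0,1]$ satisfy $|\varphi(s)-\varphi(t)|\le|g(s)-g(t)|$ for all $s,t$. Then there is a part $\Lambda\in\mathcal F(N)$ of $\mu$ such that*
$$\Lambda(f)=\mu(\varphi f)\quad\text{for every bounded Lipschitz function }f.$$

*Proof.* Let $\widetilde N=\{(s,t)\in N^2:s\ne t\}$. For Lipschitz $f$, let $\Phi f$ be its de Leeuw transform, the continuous extension to $\beta\widetilde N$ of
$$(s,t)\mapsto\frac{f(s)-f(t)}{d(s,t)}.$$
The map $\Phi:\mathrm{Lip}_0(N)\to C(\beta\widetilde N)$ is a linear isometry. By the Hahn–Banach and Riesz theorems, there is a Radon measure $m$ with $\|m\|=\|\mu\|$ and $\mu(f)=\int\Phi f\,dm$ for all $f$.

*Step 1: localization.* Choose $g_0,\varepsilon$ with $\mu(g_0)=\|\mu\|$ and $L(g_0\pm\varepsilon g)\le1$. Since $\int\Phi g_0\,dm=\|m\|$, we have $|\Phi g_0|=1$ almost everywhere with respect to $|m|$. The parallelogram identity gives $|\Phi g_0|^2+\varepsilon^2|\Phi g|^2\le1$. So $\Phi g=0$ almost everywhere. Since $|\Phi\varphi|\le|\Phi g|$, also $\Phi\varphi=0$ almost everywhere.

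*Step 2: splitting.* For bounded Lipschitz $f$, let $f_1,f_2\in C(\beta\widetilde N)$ extend $(s,t)\mapsto f(s)$ and $(s,t)\mapsto f(t)$, respectively. Define $\Lambda\in\mathrm{Lip}_0(N)^*$ by
$$\Lambda(f)=\int\varphi_1\,\Phi f\,dm.$$
For bounded $f$ we have $\Phi(\varphi f)=\varphi_1\Phi f+f_2\Phi\varphi$. Step 1 therefore gives $\Lambda(f)=\mu(\varphi f)$. Moreover,
$$\|\Lambda\|+\|\mu-\Lambda\|\le\int\varphi_1\,d|m|+\int(1-\varphi_1)\,d|m|=\|\mu\|.$$

*Step 3: $\Lambda$ belongs to $\mathcal F(N)$.* Fix $o\in N$ and put
$$\chi_n=\min\{1,(2-d(\cdot,o)/n)^+\},\qquad W_nf=\chi_n\cdot(f-f(o)).$$
Then $L(W_nf)\le3L(f)$ and $W_nf\to f$ weak\*.

Let $\Omega_n\subset\beta\widetilde N$ be the closure of the set of pairs with both points in $B(o,n)$, and let $\Omega=\bigcup_n\Omega_n$. On $\Omega_n$ we have $\Phi W_nf=\Phi f$.

If $k$ is Lipschitz with bounded support, then $\Phi k=0$ outside $\Omega$. Indeed, if $|\Phi k(s,t)|>\eta>0$, then one of $s,t$ lies in the support of $k$, and $d(s,t)\le2\|k\|_\infty/\eta$. So all such pairs lie in a single $\Omega_n$.

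Dominated convergence now gives
$$\mu(f)=\lim_n\mu(W_nf)=\lim_n\int_\Omega\Phi W_nf\,dm=\int_\Omega\Phi f\,dm.$$
Thus $|m|(\Omega)\ge\|\mu\|=\|m\|$, and consequently
$$\|\Lambda-\Lambda\circ W_n\|\le4\,|m|(\beta\widetilde N\setminus\Omega_n)\longrightarrow0.$$
Finally, $\Lambda(W_nf)=\mu\big(k\cdot(f-f(o))\big)$, where $k=\varphi\chi_n$. The operator $f\mapsto k\cdot(f-f(o))$ is bounded, and its adjoint sends $\delta_{st}$ to $k(s)\delta_{so}-k(t)\delta_{to}$. So the adjoint preserves $\mathcal F(N)$. Hence $\Lambda\circ W_n\in\mathcal F(N)$, and therefore $\Lambda\in\mathcal F(N)$. ∎

Since $W_nf\to f$ weak\*, an element of $\mathcal F(N)$ is determined by its values on bounded Lipschitz functions.

For distinct $x,y,p\in M$, say that $x,y$ are **linked away from $p$** if there is a nonempty finite family of chains from $x$ to $y$ whose traces all miss $p$ and have intersection exactly $\{x,y\}$.

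**Proposition 3.3.** *Let $T:\mathcal F(M)\to\mathcal F(N)$ be a surjective linear isometry, and let $x\ne y$ in $M$.*

*(a) If $x,y$ are linked away from $p$, then $p\notin\operatorname{supp}T^{-1}\delta_{uv}$ for all $u,v\in\operatorname{supp}T\delta_{xy}$.*

*(b) If $x,y$ are linked away from every $p\notin\{x,y\}$, then $T\delta_{xy}$ is elementary.*

*Proof.* Put $\mu=T\delta_{xy}$.

(a) Fix a family of chains as in the definition. It has finitely many links $(a,b)$, and $p\notin[a,b]$ for each of them. Choose $r>0$ for which Lemma 3.1(a) holds for all these links.

Let $h$ be Lipschitz and vanish outside $B(p,r)$. Choose a Lipschitz function $g$ on $N$ with $T^*g=h$ modulo constants. Since $(T^{-1}\delta_{uv})(h)=g(u)-g(v)$, we must prove $g(u)=g(v)$. Put
$$\varphi=\min\{1,|g-g(u)|\}.$$

For each link $(a,b)$, the function $g$ is flat for $T\delta_{ab}$. Lemma 3.2 gives a part $\Lambda_{ab}$ of $T\delta_{ab}$ with $\Lambda_{ab}(f)=(T\delta_{ab})(\varphi f)$ for bounded Lipschitz $f$. Then $T^{-1}\Lambda_{ab}$ is a part of $\delta_{ab}$. By Lemma 3.1(b), it is supported in $[a,b]$.

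Sum over the links of one chain. We obtain $\Lambda\in\mathcal F(N)$ such that $T^{-1}\Lambda$ is supported in the trace of that chain, and
$$\Lambda(f)=\mu(\varphi f)\quad\text{for all bounded Lipschitz }f.$$
This formula shows that $\Lambda$ is the same for every chain in the family. Hence $\operatorname{supp}T^{-1}\Lambda\subset\{x,y\}$. By the support theorem, $\Lambda=c\mu$ for some scalar $c$. Thus
$$\mu\big((\varphi-c)f\big)=0\quad\text{for all bounded Lipschitz }f.\tag{1}$$

It follows that $\varphi=c$ on $\operatorname{supp}\mu$. Indeed, suppose $\varphi(z)\ne c$. Then $|\varphi-c|\ge\eta>0$ on some ball around $z$. Every Lipschitz function $k$ vanishing outside that ball equals $(\varphi-c)f$, where
$$f=\frac{k\cdot\overline{(\varphi-c)}}{\max\{|\varphi-c|^2,\eta^2\}}$$
is bounded and Lipschitz. By (1), $\mu(k)=0$, so $z\notin\operatorname{supp}\mu$.

In particular $\varphi(v)=\varphi(u)=0$, which means $g(v)=g(u)$.

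(b) Choose distinct $u,v\in\operatorname{supp}\mu$. By (a), $T^{-1}\delta_{uv}$ is supported in $\{x,y\}$. It is therefore a nonzero multiple of $\delta_{xy}$. ∎

## 4. Finding the chains

We now show that a 3-connected space has a dense subset whose pairs satisfy the hypothesis of Proposition 3.3(b). Segments need not be compact, so we first find suitable compact subsets of them.

Call a pair of distinct points $a,b$ an **edge** if $[a,b]=\{a,b\}$. A **line** from $a$ to $b$ is a set $C$ with $\{a,b\}\subset C\subset[a,b]$ on which $d(a,\cdot)$ is an isometry into $\mathbb R$. We identify $C$ with its image, with the induced order. Maximal lines exist by Zorn's lemma.

**Lemma 4.1.** *Let $C$ be a maximal line from $a$ to $b$.*

*(a) $C$ is compact, and any two consecutive points of $C$ form an edge.*

*(b) For $w,w'\in C$ and $\eta>0$, there is a chain from $w$ to $w'$ whose trace lies in $[w,w']$ and within distance $\eta$ of $C$.*

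*Proof.* (a) The closure of a line is a line. So $C$ is complete and isometric to a bounded subset of $\mathbb R$, hence compact.

Let $w<w'$ be consecutive and let $z\in[w,w']$. By (S2), $z\in[a,b]$. For $s\in C$ with $s\le w$,
$$d(s,w')-d(z,w')\le d(s,z)\le d(s,w)+d(w,z).$$
The two outer expressions are equal, so $d(s,z)=d(s,w)+d(w,z)$. Similarly, $d(z,s)=d(z,w')+d(w',s)$ for $s\ge w'$. Thus $C\cup\{z\}$ is a line. By maximality $z\in C$, and hence $z\in\{w,w'\}$.

(b) We may assume $w<w'$. Divide the real interval between them into finitely many closed intervals of length at most $\eta$. From each one that meets $C$, select its first and last point in $C$. List the selected points in increasing order.

Two successive selected points are either at distance at most $\eta$ or consecutive in $C$. By (a), (S1) and (S2), this chain has the required properties. ∎

Call $x\in M$ **regular** if, for every $p\ne x$, there are $a,b\in M\setminus\{x\}$, possibly equal, such that
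$$p\notin[x,a]\cup[x,b]\quad\text{and}\quad x\text{ is isolated in }[x,a]\cap[x,b].\tag{2}$$

**Lemma 4.2.** *If $M$ is 3-connected and has at least three points, its regular points are dense.*

*Proof.* Let $x$ be non-regular, and choose $p\neq x$ for which (2) cannot be satisfied. There is a chain from $x$ to a third point whose trace misses $p$. Hence $p\notin[x,a]$ for some $a\ne x$. Let $C$ be a maximal line from $x$ to $a$, so that $x$ corresponds to $0$.

If $x$ were isolated in $C$, its successor $a'$ would satisfy $p\notin[x,a']=\{x,a'\}$. This would give (2). So $C\cap(0,\eta)$ is nonempty whenever $0<\eta<d(x,a)$.

This set contains a point $w$ that is either isolated in $C$ or a limit of points of $C$ from both sides. Indeed, if it has no isolated points, it is uncountable by Baire's theorem, whereas only countably many points are endpoints of complementary intervals of $C$.

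We check that $w$ is regular. Let $q\ne w$.

- If $w$ is isolated in $C$, it forms edges with its two neighbours. One of them differs from $q$. Use it for both points in (2).
- Otherwise, choose $a'<w<b'$ in $C$, both closer to $w$ than $q$ is. By (S1) and (S2), the segments $[w,a']$ and $[w,b']$ miss $q$ and meet only at $w$.

Since $d(x,w)<\eta$ and $\eta$ is arbitrarily small, the lemma follows. ∎

**Lemma 4.3.** *In a 3-connected space, distinct regular points $x,y$ are linked away from every $p\notin\{x,y\}$.*

*Proof.* Consider the chains from $x$ to $y$ whose traces miss $p$. Let $\mathcal T$ consist of the intersections of nonempty finite families of their traces. We must show that $\{x,y\}\in\mathcal T$.

We first claim that every $z\in M$ has an open neighbourhood $V_z$ and a set $A_z\in\mathcal T$ with
$$A_z\cap V_z\subset\{x,y\}.$$
If $z\notin\{x,y\}$, take the trace of a chain missing $\{p,z\}$ as $A_z$, and its complement as $V_z$.

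If $z=x$, choose $a,b$ as in (2). There are chains from $a$ to $y$ and from $b$ to $y$ whose traces $P,Q$ miss $\{x,p\}$. Then
$$A_x=([x,a]\cup P)\cap([x,b]\cup Q)$$
belongs to $\mathcal T$. Since $P,Q$ are closed, $x$ is isolated in $A_x$. The case $z=y$ is symmetric. This proves the claim.

Now fix one chain from $x$ to $y$ whose trace misses $p$. Choose a maximal line for each link, and let $K$ be their union. This compact set is covered by finitely many sets $V_{z_1},\dots,V_{z_n}$. For some $\eta>0$, their union contains all points within distance $\eta$ of $K$.

Refine each link by Lemma 4.1(b). The resulting trace $A$ still misses $p$, and it lies in $\bigcup_iV_{z_i}$. Therefore $A\cap A_{z_1}\cap\dots\cap A_{z_n}=\{x,y\}$. ∎

## 5. Proofs of Theorem A and Corollary B

The following is the usual last step in Banach–Stone theorems for these spaces; compare [We, §3.8] and [APS].

**Lemma 5.1.** *Let $T:\mathcal F(M)\to\mathcal F(N)$ be a surjective linear isometry and let $D\subset M$ be dense. If $T\delta_{xy}$ is elementary for all distinct $x,y\in D$, then $T$ is standard.*

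*Proof.* Fix $x_0\in D$, and consider the two-point sets $e_x=\operatorname{supp}T\delta_{xx_0}$ for $x\in D\setminus\{x_0\}$. The vectors $T\delta_{xx_0}$ are linearly independent. So these sets are distinct, and no three of them are the sides of a triangle. Any two of them meet, since otherwise $T\delta_{xy}$ would have a four-point support. It follows that they all contain a common point $u_0$.

Write $T\delta_{xx_0}=c_x\delta_{\sigma(x)u_0}$ and put $\sigma(x_0)=u_0$. If $c_x\ne c_y$, then $T\delta_{xy}$ has a three-point support. So all $c_x$ equal a single scalar $c$, and $T\delta_{xy}=c\,\delta_{\sigma(x)\sigma(y)}$ for $x,y\in D$.

Taking norms shows that $\sigma$ is a dilation. It extends to $M$, and the formula persists by continuity. The set $\sigma(M)$ is complete, hence closed. The function $d(\cdot,\sigma(M))$ is annihilated by $T\mathcal F(M)=\mathcal F(N)$, so it is constant, and therefore zero. Thus $\sigma$ is onto. ∎

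**Proof of Theorem A, (1)⇒(2).** If $M$ has two points, so does $N$, and the assertion is trivial. Otherwise, the set $D$ of regular points is dense by Lemma 4.2. By Lemma 4.3 and Proposition 3.3(b), $T\delta_{xy}$ is elementary for all distinct $x,y\in D$. Apply Lemma 5.1.

**(2)⇒(1).** We use a metric version of the Whitney twist [Wh]. Suppose that $F=\{a,b\}$ separates $x$ and $y$, where $a=b$ is allowed. Let $U$ be the equivalence class of $x$ in $M\setminus F$. Put $A=U\cup F$ and $B=M\setminus U$.

These sets are closed, cover $M$, and intersect in $F$. Every segment from a point of $A$ to a point of $B$ meets $F$. Hence
$$L(f)=\max\{L(f|_A),L(f|_B)\}.\tag{3}$$

Let $\tau:F\to F$ interchange $a$ and $b$. Form $N$ by gluing isometric copies $i(A)$ and $j(B)$, identifying $i(e)$ with $j(\tau e)$ for $e\in F$. Distances between the two pieces are given by
$$d(i(s),j(t))=\min_{e\in F}\big(d(s,e)+d(\tau e,t)\big).$$
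Then $N$ is a complete metric space, and the analogue of (3) holds for its two pieces.

For Lipschitz $g$ on $N$, define
$$Sg=g\circ i\ \text{ on }A,\qquad Sg=g(i(a))+g(i(b))-g\circ j\ \text{ on }B.$$
The two formulas agree on $F$. The map $S$ fixes constants and, by (3), preserves Lipschitz constants. Its inverse sends $f$ to the function $g$ given by $g\circ i=f|_A$ and $g\circ j=f(a)+f(b)-f|_B$.

Both $S^*$ and its inverse preserve finite combinations of point evaluations. So $S^*$ restricts to a surjective linear isometry $T:\mathcal F(M)\to\mathcal F(N)$. But
$$(T\delta_{xy})(g)=g(i(x))+g(j(y))-g(i(a))-g(i(b)).$$
This vector has three or four points in its support, so $T$ is not standard. ∎

**Proof of Corollary B.** (a) For $|F|\le2$, the equivalence classes in $M\setminus F$ are open. Since $M\setminus F$ is connected, there is only one.

(b) If either space has dimension at least two, apply (a), Theorem A and the Mazur–Ulam theorem to $T$ or $T^{-1}$. If both have dimension at most one, the assertion is trivial.

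(c) Aliaga, Cúth and Vico [ACV, Theorem 1.1] proved that, for real scalars, $\mathcal F(M)$ is the strongly unique predual of $\mathrm{Lip}_0(M)$ for every $M$. Thus every surjective linear isometry $\mathrm{Lip}_0(N)\to\mathrm{Lip}_0(M)$ is the adjoint of a surjective linear isometry $\mathcal F(M)\to\mathcal F(N)$. Apply Theorem A. ∎

Part (c) is the only place where the preprint [ACV] is used.

Theorem A contains the earlier rigidity criteria quoted in the introduction. A space without aligned triples is 3-connected, because every pair is an edge. A space containing a dense 3-connected graph of edges is also 3-connected, because each open equivalence class in $M\setminus F$ contains a vertex.

## 6. Proof of Theorem C

In this section the scalars are real. Call $w\in M$ a *cut point* if $\{w\}$ separates some pair in $M$. Choose $o\in M$, taking it to be a cut point if one exists. Let $N=M\cup\{\omega\}$, with
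$$d(x,\omega)=\rho(x):=\sqrt{1+d(x,o)^2}.$$
For distinct $x,y\in M$,
$$|\rho(x)-\rho(y)|<d(x,y)<\rho(x)+\rho(y).$$
Thus $N$ is a complete metric space, every pair $x,\omega$ is an edge, and segments between points of $M$ do not contain $\omega$.

Suppose first that $M$ has no cut point. A subset of $M$ separates no pair in $N$, because chains can pass through $\omega$. A set consisting of $\omega$ and at most one other point separates no pair either. So $N$ is 3-connected, and Theorem A applies.

Assume from now on that $o$ is a cut point. Let $T$ be a linear isometry of $\mathcal F(N)$ onto itself. Everything we prove about $T$ also applies to $T^{-1}$.

**Step 1. If $a,b$ is an edge, then $T\delta_{ab}$ is a multiple of $\delta_{uv}$ for some edge $u,v$.**

The single chain $(a,b)$ links $a,b$ away from every other point. By Proposition 3.3(b), $T\delta_{ab}=c\,\delta_{uv}$ for some $c,u,v$. If $z\in[u,v]$, then $T^{-1}(c\,\delta_{uz})$ is a part of $\delta_{ab}$. By Lemma 3.1(b), it is a multiple of $\delta_{ab}$. Hence $z\in\{u,v\}$.

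**Step 2. If $x\ne y$ in $M$, $T\delta_{x\omega}=\alpha\delta_{uz}$ and $T\delta_{y\omega}=\beta\delta_{vz}$, then $\alpha=\beta$.**

The points $u,v,z$ are distinct. By McShane's extension theorem, $T$ restricts to an isometry from $\mathcal F(\{x,y,\omega\})$ onto $\mathcal F(\{u,v,z\})$. The unit ball of each space is the convex hull of its six normalized elementary vectors.

By Lemma 3.1(b) applied in $\{x,y,\omega\}$, the vector $\delta_{xy}/d(x,y)$ is extreme in the first ball. So $T\delta_{xy}=\alpha\delta_{uz}-\beta\delta_{vz}$ is elementary, which forces $\alpha=\beta$.

Now define
$$G_T=\{x\in M:\omega\in\operatorname{supp}T\delta_{x\omega}\}.$$
By Steps 1 and 2, the continuous function $x\mapsto(T\delta_{x\omega})(\mathbf 1_{\{\omega\}})$ takes a single nonzero value on $G_T$ and vanishes elsewhere. Thus $G_T$ is closed.

**Step 3. Every cut point $w$ of $M$ belongs to $G_T$.**

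As in Section 5, write $M=A_1\cup A_2$, where $A_1,A_2$ are proper closed subsets, $A_1\cap A_2=\{w\}$, and every segment from $A_1$ to $A_2$ contains $w$. Put
$$E_k=\overline{\operatorname{span}}\{\delta_{s\omega}:s\in A_k\}\qquad(k=1,2).$$
By the support theorem, these subspaces are proper and $E_1\cap E_2=\mathbb R\delta_{w\omega}$. For every edge $a,b$ of $N$, the vector $\delta_{ab}$ lies in $E_1\cup E_2$. By Step 1, so does $T^{-1}\delta_{ab}$.

The closed sets $M_k=\{u\in M:T^{-1}\delta_{u\omega}\in E_k\}$ therefore cover $M$. Neither equals $M$, since the vectors $\delta_{u\omega}$ span a dense subspace.

Suppose that $M_1,M_2$ are disjoint. Take a maximal line $C$ from a point of $M_1$ to a point of $M_2$. Choose $u\in C\cap M_1$ and $v\in C\cap M_2$ at minimal distance. They are consecutive in $C$, so they form an edge. Hence $T^{-1}\delta_{uv}\in E_k$ for some $k$. Since $\delta_{uv}=\delta_{u\omega}-\delta_{v\omega}$, both $u$ and $v$ lie in $M_k$, a contradiction.

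So there is $u\in M_1\cap M_2$. Then $\delta_{u\omega}$ is a multiple of $T\delta_{w\omega}$, and $w\in G_T$.

**Step 4. If $x\in M\setminus G_T$, there are $w\in[o,x]$, $s,t\in M$ and $\alpha\ne0$ such that**
$$T\delta_{x\omega}=\alpha\delta_{st},\qquad T\delta_{w\omega}=\alpha\delta_{\omega t},\qquad T\delta_{xw}=\alpha\delta_{s\omega}.\tag{4}$$

Take a maximal line $C$ from $o$ to $x$. By Step 3, the compact set $C\cap G_T$ contains $o$. Let $w$ be its last point.

No point $z$ separates $w$ from $x$ in $M$. Indeed, by Lemma 4.1(b), such a point would belong to $C$ and lie strictly between $w$ and $x$. By Step 3 it would also belong to $G_T$, contrary to the choice of $w$.

For each $p\in M\setminus\{x,w\}$, there is consequently a chain in $M$ from $x$ to $w$ whose trace misses $p$. Together with the chain $(x,\omega,w)$, it shows that $x,w$ are linked away from $p$ in $N$. Proposition 3.3(a) and the support theorem give
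$$\delta_{uv}\in\operatorname{span}\{T\delta_{x\omega},T\delta_{w\omega}\}\qquad(u,v\in\operatorname{supp}T\delta_{xw}).\tag{5}$$

By Step 1, we can write $T\delta_{w\omega}=\beta\delta_{\omega t}$ and $T\delta_{x\omega}=\alpha\delta_{ss'}$ with $s,s',t\in M$, labelled so that $s\ne t$. Both $s$ and $\omega$ lie in the support of $T\delta_{xw}=\alpha\delta_{ss'}-\beta\delta_{\omega t}$.

By (5), $\delta_{s\omega}\in\operatorname{span}\{\delta_{ss'},\delta_{\omega t}\}$, which forces $s'=t$. Step 2 gives $\alpha=\beta$, and (4) follows.

**Step 5. $G_T=M$.**

Suppose that $x\in M\setminus G_T$. Taking norms in (4), we get
$$|\alpha|\,d(s,t)=\rho(x)>d(x,o)\ge d(x,w)=|\alpha|\,\rho(s)>|\alpha|\,d(s,o).$$
Hence $t\notin[o,s]$.

On the other hand, $T^{-1}\delta_{s\omega}=\alpha^{-1}\delta_{xw}$, so $s\notin G_{T^{-1}}$. Apply Step 4 to $T^{-1}$ and $s$. It gives $w'\in[o,s]$ such that $T^{-1}\delta_{w'\omega}$ is a multiple of $\delta_{x\omega}$ or of $\delta_{w\omega}$.

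By (4), $\delta_{w'\omega}$ is then a multiple of $\delta_{st}$ or of $\delta_{\omega t}$. The first is impossible because $s,t\in M$. The second gives $t=w'\in[o,s]$, a contradiction.

Thus $G_T=M$. By Steps 1 and 2, there are a map $\sigma:M\to M$ and a single scalar $c$ with $T\delta_{x\omega}=c\,\delta_{\sigma(x)\omega}$ for all $x\in M$. So $T$ sends elementary vectors to elementary vectors, and it is standard by Lemma 5.1. ∎

**Remark 6.1.** A metric space and its completion have the same free space. If one requires the dilations to preserve an incomplete space itself, Question 3 has a negative answer.

To see this, let $M$ be the disjoint union of all dense subsets of $[0,1]$, with distance $1$ between points of different pieces. There are $2^{\mathfrak c}$ pieces, but only $\mathfrak c$ continuous functions on $[0,1]$. So for any added point $\omega$, the function $d(\cdot,\omega)$ has the same continuous extension to $[0,1]$ on two different pieces. Interchanging their completions gives an isometry of the completed space that does not preserve $M\cup\{\omega\}$. On a space with at least three points, a standard isometry determines its dilation. Hence the induced linear isometry does not come from a dilation of $M\cup\{\omega\}$.
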